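\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}

\title{Additive noise collapses the whole phase space\\ close to bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bianchi, Bl\"omker \& Yang that scalar additive noise can reduce the random attractor of a PDE on an unbounded domain to one point. A single energy estimate, uniform over all initial conditions, gives both the existence of the attractor and its form. No compactness or regularity estimates are needed.

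As a supplement, we show that the Swift-Hohenberg equation is stabilized for $\nu\leq\frac32\sigma^2$, whatever the noise strength $\sigma>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of a result on stabilization by noise. It concerns equations
\begin{equation}\label{e:SPDE}
du=[Au+f(u)]\,dt+\sigma\,d\beta
\end{equation}
in a weighted $L^2$-space over $\R^d$, driven by one real Brownian motion $\beta$. The model case is the Swift-Hohenberg equation, with $A=-(1+\partial_x^2)^2+\nu$ and $f(u)=-u^3$.

The result is due to Bianchi, Bl\"omker \& Yang \cite[Theorem 6.2]{BBY}. It says that the random attractor consists of the spatially constant stationary solution $z$ alone, once $\E z^2$ is large enough. Their argument has three parts.
\begin{itemize}
\item The solution $z$ is taken from Crauel \& Flandoli \cite{CF} and is shown to be tempered by comparison with an Ornstein-Uhlenbeck process.
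\item The attractor is constructed by the method of Bates, Lu \& Wang \cite{BLW}. This takes an absorbing ball, bounds on first and second derivatives, tail estimates, a compact embedding and an abstract existence theorem.
\item Gr\"onwall's lemma and Birkhoff's theorem show that solutions approach $z$.
\end{itemize}

We keep the idea of the third part and remove the other two. The reason this is possible is a symmetry. The hypothesis on $f$ in \cite{BBY} bounds an expression that is symmetric in two variables by one that is not. Exchanging the variables produces a quartic damping term, which brings \emph{every} solution within a fixed distance of $z$ by time $1$. Hence the whole phase space is attracted, and $\{z\}$ satisfies the definition of a random attractor directly. The hypotheses are unchanged and the conclusion is stronger. The same estimate also constructs $z$.

The closest work in method is that of Gess, Liu \& R\"ockner \cite{GLR}, which builds on Beyn, Gess, Lescot \& R\"ockner \cite{BGLR}. There, superlinear damping gives bounds independent of the initial condition, and completeness gives a one-point attractor. They need the entire drift to be strongly monotone, which rules out $\nu>0$. Bounds of this kind are also used by Gess \& Tsatsoulis \cite{GT} for an order-preserving equation. Letting nested pull-back images of the state space shrink to a point is the principle of coupling from the past, see Propp \& Wilson \cite{PW}.

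For Swift-Hohenberg with small noise, \cite[Proposition 6.6]{BBY} states stabilization for $\nu<\frac32\sigma^2$, the threshold that appears in the modulation equation of Mohammed, Bl\"omker \& Klepel \cite{MBK}. The general theorem gives only a quarter of this constant (Remark~\ref{rem:factor}). We therefore add a separate proof of that statement, which works for all $\sigma>0$. It follows the scheme of Flandoli, Gess \& Scheutzow \cite{FGS}: contraction on large sets, local stability and a zero-one law. Their theorem itself does not apply, because its transitivity assumption fails for spatially constant noise. For local stability we use uniformly local norms, as in Mielke \& Schneider \cite{MS}.

The main result is Theorem~\ref{thm:stab} in Section~\ref{sec:Stab}, where we then construct $z$ and treat the examples. Sections~\ref{sec:SaE} and~\ref{sec:Set} fix the spaces and the setting. The two lemmas of Section~\ref{sec:SaE} serve only the examples and play no role in the main theorem.

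\section{Spaces and Estimates}\label{sec:SaE}

Let $\rho$ be a positive weight on $\R^d$ and $H=L^2_\rho$, with scalar product $\langle u,v\rangle=\int\rho uv\,dx$ and norm $\|\cdot\|$. Constants have to lie in $H$, so $\rho$ is integrable, and we normalize it by $\int\rho\,dx=1$. Then a constant $a$ has norm $|a|$, and Jensen's inequality reads
\begin{equation}\label{e:Jensen}
\|v\|^4\leq\int\rho v^4\,dx .
\end{equation}

In the examples, and for the rest of this section, $d=1$ and $\rho$ is a multiple of $(1+c^2x^2)^{-r/2}$ with $r>1$ fixed. All $c>0$ give equivalent norms, so we may take $c\leq1$ as small as we like. We have $|\rho'|+|\rho''|\leq M_0c\rho$, where $M_0$ depends only on $r$. In particular the translations $\tau_yv=v(\cdot+y)$ preserve $H$ and the other weighted Lebesgue and Sobolev spaces $L^p_\rho$ and $H^k_\rho$. We put
\[
\|v\|_*=\sup_{y\in\R}\|\tau_yv\|\in[0,\infty].
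\]

\begin{lemma}\label{lem:lin}
Let $A=-L^2+\nu$, where $L=\mu+\partial_x^2$ and $\mu\geq0$. For every $\eta>\nu$ there are $c,\gamma>0$ such that
\[
\langle Av,v\rangle\leq\eta\|v\|^2-\gamma(\|v\|^2+\|v'\|^2)\quad\text{for all }v\in H^2_\rho .
\]
Here $\langle L^2v,v\rangle$ stands for $\int Lv\cdot L(\rho v)\,dx$.
\end{lemma}

\begin{proof}
By density let $v\in C_c^\infty$, and write $Q=\|v\|^2+\|Lv\|^2$. The constants $M_1,M_2$ below do not depend on $c\leq1$. Integration by parts gives
\[
\|v'\|^2=\tfrac12\int\rho''v^2\,dx+\mu\|v\|^2-\langle v,Lv\rangle\leq M_1Q .
\]
Since $L(\rho v)=\rho Lv+2\rho'v'+\rho''v$, it follows that
\[
\langle Av,v\rangle\leq\nu\|v\|^2-\|Lv\|^2+M_2cQ
\leq\eta\|v\|^2-\big(\min\{1,\eta-\nu\}-M_2c\big)Q .
\]
Now take $c$ small and use $\|v\|^2+\|v'\|^2\leq(1+M_1)Q$.
\end{proof}

\begin{lemma}\label{lem:quartic}
There is $M>0$, depending on $\rho$, such that for all $v\in H^1_\rho$
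\[
\int\rho v^4\,dx\leq M\|v\|_*^2\,(\|v\|^2+\|v'\|^2).
\]
\end{lemma}

\begin{proof}
On $I=[n,n+1]$ we have
\[
\max_I\rho\leq e^{M_0}\min_I\rho,\qquad
\max_Iv^2\leq2\int_I(v^2+v'^2)\,dx,\qquad
\int_Iv^2\,dx\leq\frac{\|v\|_*^2}{\rho(1)} .
\]
Multiply these three inequalities and sum over $n\in\mathbb{Z}$.
\end{proof}

\section{Setting}\label{sec:Set}

In \eqref{e:SPDE}, let $A$ be a linear differential operator that acts on constants as multiplication by $\lambda\in\R$. Let $f:\R\to\R$ be continuous and $\sigma\geq0$. The noise is $\beta(t)=\omega(t)$ on two-sided Wiener space $(\Omega,\mathcal F,\PP)$, with the ergodic shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$.

\subsection{Solutions and attractors}

As in \cite{BBY}, it is a standing hypothesis that \eqref{e:SPDE} generates a random dynamical system (RDS) on $H$. That is, each $\omega$ and $u_0\in H$ determine a unique weak solution $\phi(t,\omega,u_0)$, the map $\phi$ is measurable, and
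\[
\phi(s+t,\omega,u_0)=\phi(s,\theta_t\omega,\phi(t,\omega,u_0))\quad\text{for }s,t\geq0 .
\]
Weak solutions are meant in the usual variational sense \cite[Chapter 2]{Lions}. Thus for the difference $v=u-\tilde u$ of two solutions, in which the noise cancels, $\|v\|^2$ is locally absolutely continuous and
\begin{equation}\label{e:energy}
\tfrac12\tfrac{d}{dt}\|v\|^2=\langle Av,v\rangle+\langle f(u)-f(\tilde u),v\rangle\quad\text{for a.e.\ }t.
\end{equation}
In the examples the solutions are continuous in $H$ and belong to $L^2(0,T;H^2_\rho)\cap L^4(0,T;L^4_\rho)$ for every $T$.

A random set $B$ is \emph{tempered} if almost surely $\sup\{\|u\|:u\in B(\theta_{-t}\omega)\}=o(e^{\varepsilon t})$ as $t\to\infty$, for all $\varepsilon>0$. A \emph{random attractor} is a tempered, non-empty, compact random set $\mathcal A$ with two properties. First, almost surely $\phi(t,\omega,\mathcal A(\omega))=\mathcal A(\theta_t\omega)$ for all $t\geq0$. Second, for each tempered $B$, almost surely
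\[
\sup_{u_0\in B(\theta_{-t}\omega)}\operatorname{dist}\big(\phi(t,\theta_{-t}\omega,u_0),\mathcal A(\omega)\big)\to0\quad\text{as }t\to\infty .
\]

\subsection{Spatially constant solutions}

The spatially constant solutions of \eqref{e:SPDE} are the solutions of
\begin{equation}\label{e:SDE}
d\xi=b(\xi)\,dt+\sigma\,d\beta,\qquad b(a)=\lambda a+f(a),
\end{equation}
read pathwise as an integral equation. A \emph{stationary solution} of \eqref{e:SDE} is a real random variable $z$ such that $t\mapsto z(\theta_t\omega)$ almost surely solves \eqref{e:SDE} on $\R$.

Suppose that $ab(a)\leq0$ for $|a|\geq R$. If $|\xi_0|\leq R$, then
\begin{equation}\label{e:scalar}
|\xi_t|\leq R+\sigma\max_{0\leq s\leq t}|\omega(t)-\omega(s)| ,
\end{equation}
because after the last time $s\leq t$ with $|\xi_s|\leq R$ the drift points towards $0$. As $R$ may be enlarged, no solution of \eqref{e:SDE} blows up, and so $\phi$ maps constants to constants.

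\section{Stabilization}\label{sec:Stab}

The following is Assumption 6.1 of \cite{BBY}, where $\kappa$ is called $C_\delta$. It is not affected by our normalization of $\rho$.

\begin{assumption}\label{a:stab}
There are $\eta,\kappa>0$ such that
\[
\langle Av,v\rangle\leq\eta\|v\|^2
\qquad\text{and}\qquad
\langle f(v+a)-f(a),v\rangle\leq-\kappa a^2\|v\|^2
\]
for all $a\in\R$ and all $v\in H$ for which the left hand sides are defined.
\end{assumption}

\begin{theorem}\label{thm:stab}
Let \eqref{e:SPDE} generate an RDS on $H$, let Assumption~\ref{a:stab} hold, and let $z$ be a stationary solution of \eqref{e:SDE} with $\E z^2>\eta/\kappa$. Then the random attractor exists, is unique, and equals $\{z\}$. Moreover, almost surely
\[
\sup_{u_0\in H}\|\phi(t,\omega,u_0)-z(\theta_t\omega)\|
\qquad\text{and}\qquad
\sup_{u_0\in H}\|\phi(t,\theta_{-t}\omega,u_0)-z(\omega)\|
\]
tend to $0$ exponentially fast as $t\to\infty$.
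\end{theorem}

\begin{proof}
\emph{The estimate.} For constant $v$ the assumption says that
\[
(f(a_1)-f(a_2))(a_1-a_2)\leq-\kappa a_2^2(a_1-a_2)^2\quad\text{for all }a_1,a_2\in\R.
\]
The left hand side is symmetric, so $a_2^2$ may be replaced by $\max\{a_1^2,a_2^2\}$, which is at least $\frac14(a_1-a_2)^2$. Hence
\begin{equation}\label{e:damp}
(f(a_1)-f(a_2))(a_1-a_2)\leq-\tfrac\kappa4(a_1-a_2)^4 .
\end{equation}
Let $\xi$ be any solution of \eqref{e:SDE} and put $y(t)=e^{-2\eta t}\|\phi(t,\omega,u_0)-\xi_t\|^2$. We bound the nonlinear term in \eqref{e:energy} once by \eqref{e:damp} and \eqref{e:Jensen}, and once by the assumption itself. This gives
\[
y'\leq-\tfrac\kappa2e^{2\eta t}y^2\leq-\tfrac\kappa2y^2
\qquad\text{and}\qquad
y'\leq-2\kappa\xi^2y .
\]
By the first inequality $y$ is non-increasing and $(1/y)'\geq\kappa/2$ while $y>0$, so $y(1)\leq2/\kappa$. Using the second from time $1$ on, we obtain with $K=e^\eta\sqrt{2/\kappa}$
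\begin{equation}\label{e:key}
\sup_{u_0\in H}\|\phi(t,\omega,u_0)-\xi_t\|\leq K\exp\int_1^t(\eta-\kappa\xi_s^2)\,ds\quad\text{for all }t\geq1 .
\end{equation}

\emph{Attraction.} Take $\xi_s=z(\theta_s\omega)$ in \eqref{e:key}. If $\omega$ is replaced by $\theta_{-t}\omega$, the exponent becomes $\int_{1-t}^0(\eta-\kappa z(\theta_s\omega)^2)\,ds$. By Birkhoff's theorem either exponent, divided by $t$, tends almost surely to $\eta-\kappa\E z^2<0$. This proves both limits.

\emph{The attractor.} The set $\{z\}$ is compact and invariant, and it attracts all of $H$. It remains to see that it is tempered. By \eqref{e:damp} we have $ab(a)\leq\lambda a^2+af(0)-\frac\kappa4a^4$, so \eqref{e:scalar} holds for some $R$. Now \eqref{e:key} at time $1$, with $u_0=0$ and noise $\theta_{-t-1}\omega$, gives almost surely
\[
|z(\theta_{-t}\omega)|\leq K+|\phi(1,\theta_{-t-1}\omega,0)|\leq K+R+2\sigma\max_{[-t-1,-t]}|\omega|=o(t).
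\]
Finally, an invariant random set lies almost surely in $\phi(n,\theta_{-n}\omega,H)$ for all $n\in\mathbb N$, and hence in $\{z(\omega)\}$. So there is no other attractor.
\end{proof}

\subsection{Construction of the stationary solution}

Theorem~\ref{thm:stab} takes $z$ as given, just as the statement in \cite{BBY} does. We now show that \eqref{e:key} also provides $z$, so that \cite{CF} is not needed. For the sake of the examples we ask only for positive probability. The passage to probability one is adapted from \cite[Section 2.1]{FGS}.

\begin{lemma}\label{lem:nested}
Let Assumption~\ref{a:stab} hold, and suppose that $\diam\phi(t,\omega,H)\to0$ on an event of probability $q>0$. Then \eqref{e:SDE} has a stationary solution $z$, unique up to null sets, and $\{z\}$ is the unique random attractor. Almost surely $\phi(t,\theta_{-t}\omega,u_0)\to z(\omega)$ uniformly in $u_0\in H$.
\end{lemma}

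\begin{proof}
By \eqref{e:energy} and \eqref{e:damp}, the map $\phi(s,\omega,\cdot)$ is Lipschitz with constant $e^{\eta s}$. By the cocycle property the sets $B_t(\omega)=\phi(t,\theta_{-t}\omega,H)$ decrease in $t$, and
\begin{equation}\label{e:nested}
B_{t+s}(\theta_s\omega)=\phi(s,\omega,B_t(\omega))\quad\text{for }s,t\geq0.
\end{equation}
Their diameters are measurable, since $H$ is separable, and decrease to a limit $D(\omega)$. As $\diam B_n$ has the law of $\diam\phi(n,\cdot,H)$, Fatou's lemma gives $\PP(D\leq\varepsilon)\geq q$ for all $\varepsilon>0$. Thus $\PP(D=0)\geq q$. By \eqref{e:nested} we have $D(\theta_s\omega)\leq e^{\eta s}D(\omega)$, so ergodicity yields $\PP(D=0)=1$.

Where $D=0$, the closures of the $B_t(\omega)$ shrink to the point
\[
z(\omega)=\lim_{n\to\infty}\phi(n,\theta_{-n}\omega,0),
\]
which is measurable in $\omega$ and constant in space. Letting $t\to\infty$ in \eqref{e:nested} gives $z(\theta_s\omega)=\phi(s,\omega,z(\omega))$ for all $s\geq0$. Almost surely this applies to every $\theta_{-n}\omega$, so $z$ is a stationary solution. Temperedness and uniqueness follow from the last step in the proof of Theorem~\ref{thm:stab}.
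\end{proof}

\subsection{The invariant density}

From now on let $\sigma>0$. Let $p$ be the probability density proportional to $\exp\big(\frac{2}{\sigma^2}\int_0^ab\big)$, and put $m=\int a^2p(a)\,da$. Both are well defined by \eqref{e:damp}. We use the classical ergodic theorem for scalar diffusions \cite[Sections V.53--54]{RW}: the density $p$ is invariant for \eqref{e:SDE}, and the solution $\xi_t=\phi(t,\omega,0)$ satisfies
\begin{equation}\label{e:LLN}
\frac1t\int_0^t\xi_s^2\,ds\to m\quad\text{almost surely.}
\end{equation}

If $m>\eta/\kappa$, then \eqref{e:key} and \eqref{e:LLN} verify the hypothesis of Lemma~\ref{lem:nested} with $q=1$. Pulling back an independent initial value of law $p$ shows that the resulting $z$ has law $p$, so $\E z^2=m$. This is the stationary solution of Theorem~\ref{thm:stab}.

For the cubic we bound $m$ from below by the Cram\'er-Rao inequality, which avoids any asymptotic expansion.

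\begin{lemma}\label{lem:moment}
If $f(u)=-u^3$, then $m(3m-\lambda)>\frac12\sigma^2$.
\end{lemma}

\begin{proof}
Since $bp=\frac12\sigma^2p'$, integration by parts gives
\begin{equation}\label{e:ibp}
\int a\,b\,p\,da=-\tfrac12\sigma^2,\qquad
\int b^2p\,da=-\tfrac12\sigma^2\int b'p\,da=\tfrac12\sigma^2(3m-\lambda).
\end{equation}
The Cauchy-Schwarz inequality yields $\frac14\sigma^4<m\cdot\frac12\sigma^2(3m-\lambda)$. It is strict because $b$ is not linear.
\end{proof}

\subsection{Result for Swift-Hohenberg and a second example}

We treat the two examples of \cite{BBY} together. Let $A=-(\mu+\partial_x^2)^2+\nu$ on $\R$ and $f(u)=-u^3$, so that $\lambda=\nu-\mu^2$. Swift-Hohenberg is the case $\mu=1$, and the second example is $\mu=0$.

\begin{prop}\label{prop:SH}
Let $\sigma>0$ and $\mu\geq0$. If $\nu<3m$, then the conclusions of Lemma~\ref{lem:nested} hold. This is the case whenever
\[
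\mu^2\nu\leq\tfrac32\sigma^2 .
\]
\end{prop}

\begin{proof}
If $3m\leq\nu$, then Lemma~\ref{lem:moment} gives $\frac12\sigma^2<m\mu^2\leq\frac13\mu^2\nu$. This proves the last sentence.

Now let $\nu<3m$. Fix $\varepsilon,\eta>0$ with $\nu<\eta<(3-\varepsilon)m$, and take $c,\gamma$ from Lemma~\ref{lem:lin}. Assumption~\ref{a:stab} holds with $\kappa=\frac34$, because
\begin{equation}\label{e:cubic}
(f(v+a)-f(a))v=-(3a^2+3av+v^2)v^2\leq-\tfrac34a^2v^2 .
\end{equation}
Put $\xi_t=\phi(t,\omega,0)$ and $v(t)=\phi(t,\omega,u_0)-\xi_t$. Translations map solutions to solutions and fix $\xi$, so our estimates for $v$ hold for every $\tau_yv$ as well. In particular \eqref{e:key} holds for $\|\cdot\|_*$, and $\|v(t)\|_*\leq e^{\eta(t-s)}\|v(s)\|_*$ for $t\geq s$.

\emph{A small ball collapses with positive probability.} In the identity in \eqref{e:cubic} we use $3|av^3|\leq\varepsilon a^2v^2+\frac9{4\varepsilon}v^4$. By Lemmas~\ref{lem:lin} and~\ref{lem:quartic} the quartic term is absorbed when $\|v\|_*\leq r_0:=\sqrt{4\varepsilon\gamma/(9M)}$, and at such times
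\begin{equation}\label{e:local}
\tfrac12\tfrac d{dt}\|\tau_yv\|^2\leq\big(\eta-(3-\varepsilon)\xi^2\big)\|\tau_yv\|^2 .
\end{equation}
By \eqref{e:LLN}, $G_t=\int_0^t(\eta-(3-\varepsilon)\xi_s^2)\,ds$ tends to $-\infty$ almost surely. So for some $\delta>0$ the event
\[
E=\big\{G_t\to-\infty\ \text{ and }\ \delta e^{G_t}\leq r_0/2\text{ for all }t\geq0\big\}
\]
has positive probability. We claim that on $E$
\begin{equation}\label{e:ball}
\|u_0\|_*\leq\delta\quad\text{implies}\quad\|v(t)\|_*\leq\delta e^{G_t}\text{ for all }t\geq0 .
\end{equation}
The bound holds at $t=0$. If it holds at time $s$, then $\|v\|_*\leq r_0$ on $[s,s+\eta^{-1}\log2]$, and \eqref{e:local} extends the bound to this interval. The claim follows by induction.

\emph{All solutions enter the ball with positive probability.} By \eqref{e:key},
\[
\sup_{u_0\in H}\|\phi(2,\omega,u_0)\|_*\leq|\xi_2|+K\exp\int_1^2(\eta-\tfrac34\xi_s^2)\,ds .
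\]
Let $F$ be the event that the right hand side is less than $\delta$. It is not empty: take a continuous path $\xi$ with $\xi_0=\xi_2=0$ and $\int_1^2\xi_s^2\,ds$ large, and solve \eqref{e:SDE} for $\omega$. It is open for uniform convergence on $[0,2]$, since $b$ is locally Lipschitz and hence $\xi$ depends continuously on $\omega$. Wiener measure has full support, so $\PP(F)>0$.

The events $F$ and $\theta_2^{-1}E$ depend on the increments of $\omega$ on $[0,2]$ and on $[2,\infty)$ respectively. They are therefore independent, and their intersection has positive probability. On it \eqref{e:ball} gives
\[
\diam\phi(t+2,\omega,H)\leq2\delta e^{G_t(\theta_2\omega)}\to0 ,
\]
and Lemma~\ref{lem:nested} applies.
\end{proof}

\subsection{Comments on the constants}

For $\mu=1$, Proposition~\ref{prop:SH} contains \cite[Proposition 6.6]{BBY} and removes its restrictions $\nu<1$ and $\sigma\ll1-\nu$. For $\mu=0$ it gives stabilization for every $\nu$ by arbitrarily small noise. The value $3m$ is the threshold of linear stability, since the linearization along $\xi$ multiplies $\cos(\sqrt\mu\,x)$ by $\exp\int_0^t(\nu-3\xi_s^2)\,ds$.

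\begin{remark}\label{rem:factor}
In \cite{BBY} the constant $\frac32$ is derived from the criterion $\nu<\frac34m$, which is what Theorem~\ref{thm:stab} gives for the cubic. However, for $\mu=1$ and $0<\nu<1$ the first identity in \eqref{e:ibp} implies $(1-\nu)m<\frac12\sigma^2$. That criterion therefore requires $\nu(1-\nu)<\frac38\sigma^2$. The missing factor $4$ enters in the proof of Proposition 6.6 of the arXiv version, where the exponent of the density has the denominator $8\sigma_\nu^2$ in place of $2\sigma_\nu^2$. This is why Proposition~\ref{prop:SH} needs an argument of its own.
\end{remark}

\end{document}
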